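\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\title[Birkhoff interpolation on grids]{Birkhoff interpolation on grids and the blow-up conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniform Birkhoff interpolation on a grid of $(p+1)\times(q+1)$ points. In 2003 M.~Crainic and N.~Crainic conjectured that the lower set of a regular scheme is always tiled by $(p+1)\times(q+1)$ rectangles and, more strongly, that such a scheme satisfies a sharpened P\'olya inequality. We settle both conjectures for every $(p,q)$: each holds if and only if $pq\le 1$. Moreover, we determine which staircases can appear in a corner of the lower set. For $p,q\ge 2$ the only restriction is on the number of their points.
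\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $Z=X\times Y\subset \mathbb R^2$ be a grid, with $|X|=p+1$ and $|Y|=q+1$. In uniform Birkhoff interpolation one prescribes, at each point of $Z$, the partial derivatives whose orders lie in a fixed finite set $A\subset\N^2$. One then looks for a polynomial with these derivatives whose exponents lie in a given lower set $S\subset \N^2$. The scheme $(Z,A,S)$ is regular if there is always exactly one solution. A basic problem is to understand which shapes $S$ can have in a regular scheme. In one variable, regularity at general nodes is equivalent to the P\'olya inequalities \cite{Fe}. In two variables these inequalities are only necessary (see \cite{Lo} for the general theory).

When $A$ is itself a lower set, $S$ has to be the \emph{blow-up} of $A$, obtained by replacing each point by a $(p+1)\times(q+1)$ rectangle (\cite{CC} Theorem 3.4). For other $A$ the homogeneous conditions no longer define an ideal. Nevertheless M.~Crainic and N.~Crainic conjectured in \cite{CC} that $S$ is always the blow-up of some lower set. They also proposed a stronger statement, the $(p,q)$-P\'olya conjecture (see Conjectures \ref{conj blow-up} and \ref{conj Polya} below). They proved the first conjecture for $|A|\le 6$. They proved both for $p,q\le 1$, and for schemes that are regular on every complex grid. They also showed that along the two axes $S$ always looks like a blow-up (\cite{CC} Corollary 3.9, Theorem 3.11, Corollary 3.12 and Theorem 3.5). Rectangular sets of derivatives are treated in \cite{C}, and another strengthening of the P\'olya inequalities is proved in \cite{CC2}. To our knowledge the two conjectures have remained open.

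We prove that each of them holds if and only if $pq\le 1$ (Corollary \ref{settled}). On the grid $\{-1,0,1\}^2$ there is a counterexample with seven derivatives, the least possible number, and it can be checked by hand (Example \ref{seven}).

Our main result measures how far $S$ can be from a blow-up. Take a lower set $T$ and place it in a corner of a blow-up. For $p,q\geq 2$ we show that, as soon as the corner is far enough from the axes, the resulting set belongs to a regular scheme if and only if $(p+1)(q+1)$ divides $|T|$. For $p=1$ and $q\ge2$ there is exactly one more condition, namely that the rows of $T$ have even length (Theorem \ref{main}). We also show that, for $p,q\ge2$, the $(p,q)$-P\'olya conjecture is false even when $S$ is the blow-up of a rectangle (Theorem \ref{rectangle}).

The difficulty is that a grid has only $p+q+2$ parameters, however large $A$ is, so there is little to gain by moving the nodes. We use the orders of the derivatives as parameters instead. After imposing vanishing to order $\tau$ at all the nodes, the remaining conditions depend polynomially on $\tau$. We may therefore study them at a negative integer $\tau$, where the residue theorem puts them in a continuous family. The outcome is a statement in one variable: at three or more general nodes, derivatives can be made to behave like general linear functionals (Theorem \ref{density}).

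Section \ref{sec:prelim} contains the definitions and two reductions. In Section \ref{sec:small} we treat small grids. Section \ref{sec:density} is devoted to the result in one variable, which is applied in Section \ref{sec:shape}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec:prelim}

Throughout, $0\in\N$, $P:=p+1$ and $Q:=q+1$. The sets $X=\{x_0,\dots,x_p\}$ and $Y=\{y_0,\dots,y_q\}$ consist of real numbers, and $Z=X\times Y$. We use polynomials with complex coefficients, which does not change the rank of any interpolation problem. We write $\C[x]_{<r}$ for the polynomials of degree less than $r$.

A finite set $S\subset\N^2$ is \emph{lower} if $(i,j)\in S$ and $(0,0)\le(i',j')\le(i,j)$ imply $(i',j')\in S$. Its \emph{rows} are the subsets with $j$ fixed and its \emph{columns} are those with $i$ fixed. We denote by $\cP_S$ the span of the monomials $x^iy^j$ with $(i,j)\in S$. For $\alpha\in\N$ set
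\[
D^\alpha:\C[x]\to\C^X,\qquad D^\alpha f=\big(f^{(\alpha)}(x_0),\dots,f^{(\alpha)}(x_p)\big).
\]
The same symbol is used for $Y$. For a finite set $A\subset\N^2$ we get a map
\[
D^A=(D^\alpha\otimes D^\beta)_{(\alpha,\beta)\in A}:\C[x,y]\to(\C^Z)^A .
\]

\begin{definition}
The scheme $(Z,A,S)$ is \emph{solvable} if $D^A$ is surjective on $\cP_S$, and \emph{regular} if it is bijective. Thus a solvable scheme is regular exactly when $|S|=PQ|A|$. For fixed $p,q$, a lower set $S$ is \emph{admissible} if $(Z,A,S)$ is regular for some $Z$ and $A$.

The \emph{blocks} are the sets $(sP,tQ)+\{0,\dots,p\}\times\{0,\dots,q\}$, for $(s,t)\in\N^2$. The \emph{blow-up} $R^{p,q}$ of a lower set $R$ is the union of the blocks with $(s,t)\in R$.
\end{definition}

If $(Z,A,S)$ is regular for one grid then it is regular for almost all grids of the same size, and the pair $(A,S)$ is called almost regular in \cite{CC}. Let $n_{p,q}(S)$ be the number of points of $S$ of the form $(sP,tQ)$. The following are Conjectures 1 and 2 of \cite{CC}.

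\begin{conjecture}\label{conj blow-up}
Every admissible set is a blow-up.
\end{conjecture}

\begin{conjecture}\label{conj Polya}
If $(Z,A,S)$ is regular, then $|A\cap S'|\ge n_{p,q}(S')$ for every lower set $S'\subseteq S$.
\end{conjecture}

The second implies the first. Indeed, $S$ meets exactly $n_{p,q}(S)$ blocks, and the inequality for $S'=S$ forces it to contain all of them.

\begin{notation}\label{hooks}
For $T\subset\N^2$ and $K,L,a,b\in\N$ we set $T[K,L]:=(KP,LQ)+T$, and we define the \emph{hook}
\[
H(K,L;a,b):=\{(s,t)\in\N^2 \mid s<K+a,\ t<L+b,\text{ and } (s<K\text{ or }t<L)\}.
\]
Let $T$ be a non-empty lower set. A lower set $S$ \emph{has the corner $T$ at $(K,L)$} if
\[
S=R^{p,q}\cup T[K,L]
\]
for some lower set $R$ not containing $(K,L)$. The smallest such set is
\[
S(K,L;T):=H(K,L;a,b)^{p,q}\cup T[K,L],
\]
where $a,b$ are minimal with $T\subseteq[0,aP)\times[0,bQ)$.
\end{notation}

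\begin{lemma}\label{enlarge}
Every blow-up is admissible. If $S(K,L;T)$ is admissible, then so is every lower set having the corner $T$ at a point $(K',L')\ge(K,L)$.
\end{lemma}

\begin{proof}
Suppose that $(Z,A,S)$ is regular and that a lower set $S_1$ is the disjoint union of $S$ and the block at $(sP,tQ)$. The map $D^{sP}\otimes D^{tQ}$ vanishes on $\cP_S$. It is bijective on $\cP_{S_1}/\cP_S$, by Lagrange interpolation on $Z$. So $(Z,A\cup\{(sP,tQ)\},S_1)$ is regular. Hence blocks can be added one at a time, on any grid. This proves the first claim, and by symmetry it reduces the second to the set $S(K+1,L;T)$.

That set is the union of a column of blocks $S_0$ and the translate of $S=S(K,L;T)$ by $(P,0)$. The operator $\partial_x^P$ maps $\cP_{S(K+1,L;T)}$ onto $\cP_S$ with kernel $\cP_{S_0}$. So if $(Z,A,S)$ and $(Z,A_0,S_0)$ are regular, we can use the derivatives $A_0\cup A[1,0]$.
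\end{proof}

\begin{definition}
A set $I\subset\N$ with $K$ elements is \emph{$X$-regular} if $(D^\alpha)_{\alpha\in I}$ is bijective on $\C[x]_{<KP}$. In this case, for $g\in\C[x]$ we denote by $\iota_I(g)$ the unique polynomial $f$ with
\[
f^{(KP)}=g\qquad\text{and}\qquad D^\alpha f=0\ \text{ for all }\alpha\in I .
\]
\end{definition}

The map $\iota_I$ is linear and raises degrees by $KP$. We will use the following case of P\'olya's theorem on two nodes.

\begin{theorem}[\cite{Po}]\label{Polya}
Let $|X|=2$. If $\alpha_0<\dots<\alpha_{K-1}$ and $\alpha_s\le 2s$ for all $s$, then $\{\alpha_0,\dots,\alpha_{K-1}\}$ is $X$-regular.
\end{theorem}

The next lemma is an analogue, for derivatives, of the description of the ideal of a union of nested rectangles of points as a sum of products (\cite{FM} Theorem 3.6; see also \cite{CC} Theorem 3.4). We only need two rectangles.

\begin{lemma}\label{hook lemma}
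Let $I$ be $X$-regular and let $J$ be $Y$-regular, with $|I|=K$ and $|J|=L$. Let $H=H(K,L;a,b)$. Then there is a set $A_H$ such that $(Z,A_H,H^{p,q})$ is regular and $D^{A_H}$ vanishes on the image of $\iota_I\otimes\iota_J$.
\end{lemma}

\begin{proof}
Set $I^+=\{KP,(K+1)P,\dots,(K+a-1)P\}$, $E_0=\C[x]_{<KP}$ and $E_1=\iota_I(\C[x]_{<aP})$. The derivatives in $I$ are bijective on $E_0$ and vanish on $E_1$. Those in $I^+$ vanish on $E_0$. They are bijective on $E_1$, since $D^{(K+s)P}\iota_I=D^{sP}$ and the system $(D^{sP})_{s<a}$ on $\C[x]_{<aP}$ is block triangular with invertible diagonal blocks. Define $J^+,F_0,F_1$ in the same way for $Y$. Then
\[
\cP_{H^{p,q}}=(E_0\otimes F_0)\oplus(E_1\otimes F_0)\oplus(E_0\otimes F_1),
\]
and $A_H=(I\times J)\cup(I^+\times J)\cup(I\times J^+)$ has both properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Small grids and a first counterexample}\label{sec:small}

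We begin with the restrictions that come from having only one or two nodes in some direction. Note that an affine change of $x$ preserves $\cP_S$ and regularity.

\begin{proposition}\label{true cases}
If $pq\le1$ then Conjecture \ref{conj Polya} holds, and hence so does Conjecture \ref{conj blow-up}.
\end{proposition}

\begin{proof}
The case $p=q=1$ is \cite{CC} Theorem 3.11. By symmetry we may assume that $p=0$ and $X=\{0\}$. Write a polynomial as $\sum x^\alpha f_\alpha(y)$. The conditions given by $(\alpha,\beta)$ involve only $f_\alpha$. Suppose that column $\alpha$ of $S'$ has $\ell$ points. The map $D^A$ is injective on $x^\alpha\C[y]_{<\ell}$, and only the elements of $A$ in that column of $S'$ act non-trivially on this space. So there are at least $\lceil \ell/Q\rceil$ of them. Summing over $\alpha$ gives the inequality.
\end{proof}

The next lemma uses the parity argument from the proof of \cite{CC} Theorem 3.11.

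\begin{lemma}\label{parity}
If $p=1$, then every row of an admissible set has even length.
\end{lemma}

\begin{proof}
Let $(Z,A,S)$ be regular, with $X=\{-1,1\}$. For a polynomial that is even or odd in $x$, the homogeneous conditions at $x=-1$ follow from those at $x=1$. So the even and the odd part of $\cP_S$ both have dimension at most $Q|A|=|S|/2$, and thus they have the same dimension. The difference of their dimensions is the number of rows of odd length.
\end{proof}

Conjecture \ref{conj blow-up} is true for $|A|\le6$ by \cite{CC} Corollary 3.9. The following example shows that this bound is sharp.

\begin{example}\label{seven}
Let $Z=\{-1,0,1\}^2$, let $R=\{(i,j)\in\N^2\mid i+j\le2\}$ and let $A=R\cup\{(3,2)\}$. Let $S$ be the lower set with rows of lengths
\[
9,\ 9,\ 9,\ 8,\ 8,\ 6,\ 6,\ 4,\ 4
\]
(see Figure \ref{fig}). It is not a blow-up. We claim that $(Z,A,S)$ is regular.

\begin{figure}[ht]
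\begin{tikzpicture}[scale=.42]
\fill[gray!20] (0,0)--(9,0)--(9,3)--(6,3)--(6,6)--(3,6)--(3,9)--(0,9)--cycle;
\begin{scope}
\clip (0,0)--(9,0)--(9,3)--(8,3)--(8,5)--(6,5)--(6,7)--(4,7)--(4,9)--(0,9)--cycle;
\draw[gray] (0,0) grid (9,9);
\end{scope}
\draw[thick] (0,0)--(9,0)--(9,3)--(8,3)--(8,5)--(6,5)--(6,7)--(4,7)--(4,9)--(0,9)--cycle;
\foreach \x/\y in {0/0,1/0,2/0,0/1,1/1,0/2,3/2}
  \fill (\x+.5,\y+.5) circle (.2);
\end{tikzpicture}
\caption{The set $S$. The dots mark $A$, and $R^{2,2}$ is shaded.}
\label{fig}
\end{figure}

Since $R$ is lower, $(Z,R,R^{2,2})$ is regular (\cite{CC} Theorem 3.4). Set $\omega=x^3-x$ and $\eta=y^3-y$. The kernel of $D^R$ on $\cP_S$ has dimension nine, so it has the basis
\[
\omega\eta^2\cdot\{1,x,x^2,y,y^2\}\ \cup\ \omega^2\eta\cdot\{1,x,y,xy\}.
\]
We have to check that $D^3\otimes D^2$ is injective on this kernel. Identify $\C^X$ with $U=\C[x]/(\omega)$ and $\C^Y$ with $V=\C[y]/(\eta)$. Then
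\[
\begin{array}{c|ccccc}
f&\omega&x\omega&x^2\omega&\omega^2&x\omega^2\\ \hline
D^3f&6&24x&60x^2-6&72x&90x^2+6
\end{array}
\]
and
\[
\begin{array}{c|ccccc}
g&\eta&y\eta&\eta^2&y\eta^2&y^2\eta^2\\ \hline
D^2g&6y&12y^2-2&6y^2+2&8y&8y^2
\end{array}
\]
Put $v=6y^2+2$. The images of the first five basis elements span $U\otimes v+1\otimes V$. The quotient of $U\otimes V$ by this space is $(U/\C)\otimes(V/\C v)$. Now $72x,\,90x^2+6$ is a basis of $U/\C$, and $6y,\,12y^2-2$ is a basis of $V/\C v$. So the other four elements map to a basis of the quotient, and the claim follows.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Derivatives at three or more nodes}\label{sec:density}

In this section $p\ge2$, and $x_0,\dots,x_p$ are algebraically independent over $\mathbb Q$. Our goal is to show that any number of maps of the form $D^\gamma\iota_I$, with a common $I$, can be put in general position. We first solve a model problem about power series, in which the parameters vary continuously.

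\begin{notation}
Set $z_k=x-x_k$ and
\[
W_n:=\bigoplus_{k=0}^p\C[[z_k]]/(z_k^n).
\]
A polynomial in $x$ defines an element of $W_n$ by its Taylor expansions. For $i\ne k$ and $a\in\C$ let
\[
\psi_{ik}(a):=\Big(\frac{x-x_i}{x_k-x_i}\Big)^a=\sum_{e\ge0}\binom ae\frac{z_k^e}{(x_k-x_i)^e},
\]
viewed in the $k$-th summand. A \emph{packet} is a $P$-tuple $(\varphi_0,\dots,\varphi_p)$ of the form
\begin{equation}\label{packet}
\varphi_i=\sum_{k\ne i}t_{ik}\,\psi_{ik}(a),\qquad\text{with } a\in\C \text{ and } t_{ik}=t_{ki}\in\C .
\end{equation}
A subspace of $W_n$ of dimension $hP$ is \emph{reachable} if it is a limit, in the Grassmannian, of subspaces having a basis that consists of $h$ packets.

We fix a cyclic permutation $\kappa$ of $\{1,\dots,p\}$. It has no fixed points, because $p\ge2$. Finally, let $\theta=(x-x_0)\,d/dx$.
\end{notation}

We will use the following facts.

\begin{itemize}
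\item The zero subspace is reachable, and a limit of reachable subspaces is reachable.

\item Let $C$ be reachable, and let $\Phi$ be a limit of packets whose members have been rescaled. If $\Phi$ is linearly independent modulo $C$, then by continuity $C+\langle\Phi\rangle$ is reachable.

\item For $c\ne k$, the $P$-tuple
\[
\Phi_{ck}(a):=\{\psi_{ic}(a)\mid i\ne c\}\cup\{\psi_{ck}(a)\}
\]
is such a limit. Indeed, take $t_{ck}=1$, take $t_{ci}=\epsilon$ for $i\ne c,k$, and let the entries not involving $c$ be zero. Divide $\varphi_i$ by $\epsilon$ for $i\ne c,k$, and let $\epsilon\to0$.

\item For $k\geq1$, the function $u=\log\frac{x-x_0}{x_k-x_0}$ is a local coordinate at $x_k$, in which $\theta=d/du$ and $\psi_{0k}(a)=e^{au}$. In particular, $s$ series $\psi_{0k}(a)$ with distinct exponents are linearly independent modulo $z_k^s$.
\end{itemize}

\begin{lemma}\label{limit}
Fix $k$, a set of $s\geq 1$ indices $i\ne k$, and $N\ge s$. For large $a$ the corresponding series $\psi_{ik}(a)$ are linearly independent modulo $z_k^N$, and their span tends to $(z_k^{N-s})/(z_k^N)$ as $a\to\infty$.
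\end{lemma}

\begin{proof}
The minor given by the coefficients of $z_k^{e_1},\dots,z_k^{e_s}$ is
\[
\binom a{e_1}\cdots\binom a{e_s}\det\big((x_k-x_i)^{-e_j}\big),
\]
which has degree at most $e_1+\dots+e_s$ in $a$. For the exponents $N-s,\dots,N-1$ the last factor is a non-zero multiple of a Vandermonde determinant. So this minor has larger degree than all the others.
\end{proof}

\begin{lemma}\label{reachable kernel}
Let $N$ be a positive multiple of $P$, let $d\ge N$ and let $n=p^2d$. Let $\Pi_1,\dots,\Pi_p$ be monic polynomials of degree $d$. Define
\[
\rho:W_n\to\bigoplus_{k=1}^p\C[[z_k]]/(z_k^N)
\]
to be zero on the summand $k=0$ and $\Pi_k(\theta)$ on the $k$-th summand for $k\ge1$. Then $\rho$ is surjective and $\ker\rho$ is reachable.
\end{lemma}

\begin{proof}
For $k\ge1$ the operator $\Pi_k(\theta)$ induces a surjection
\begin{equation}\label{Pi}
\C[[z_k]]/(z_k^{N+d})\to\C[[z_k]]/(z_k^N),
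\end{equation}
as one sees in the coordinate $u$. So $\rho$ is well defined and surjective, and $\ker\rho$ depends continuously on the $\Pi_k$. We may therefore assume that the roots $a_{k1},\dots,a_{kd}$ of the $\Pi_k$ are general.

Write $\mathfrak a(n_0,\dots,n_p)=\bigoplus_k(z_k^{n_k})/(z_k^n)$. Suppose that this space is reachable, with $n_c\ge p$ and $n_k\ge1$. Add $\Phi_{ck}(a)$ and let $a\to\infty$. By Lemma \ref{limit}, the space remains reachable when $n_c$ is lowered by $p$ and $n_k$ is lowered by $1$. Doing this for $(c,k)=(c,\kappa(c))$, $c=1,\dots,p$, lowers each of $n_1,\dots,n_p$ by $P$ and leaves $n_0$ unchanged. We start from $\mathfrak a(n,\dots,n)=0$. Since $n-(N+d)=(p-1)Pd-N$ is a non-negative multiple of $P$, the space
\[
\mathfrak a:=\mathfrak a(n,N+d,\dots,N+d)
\]
is reachable.

Now add the $pd$ tuples $\Phi_{0k}(a_{kj})$. For $k\ge1$, their members in the $k$-th summand are the series $\psi_{0k}(a_{kj})$, which form a basis of the kernel of (\ref{Pi}). Their members in the summand $k=0$ form a basis of $\C[[z_0]]/(z_0^n)$. Indeed, for $s$ general exponents $a$ the $ps$ series $\psi_{i0}(a)$ form a basis modulo $z_0^{ps}$. This follows from Lemma \ref{limit} by induction on $s$, taking the last exponent large. So the added tuples are independent modulo $\mathfrak a$, and together with $\mathfrak a$ they span $\ker\rho$.
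\end{proof}

The next lemma says that the polynomials $\Pi_k$ leave a great deal of freedom.

\begin{lemma}\label{freedom}
Fix $k\in\{1,\dots,p\}$ and $N\ge1$. Let $a_1,\dots,a_s$ be non-integers that are distinct modulo $\mathbb Z$, and let $\Gamma\subset\C$ be finite. For all large $d$ there is a monic polynomial $\Pi$ of degree $d$ such that $\Pi(a)=1$ for $a\in \Gamma$, and such that the series
\[
\Pi(\theta)\,\psi_{ik}(a_b)\qquad(i\ne0,k;\ \ 1\le b\le s)
\]
take any prescribed values modulo $z_k^N$.
\end{lemma}

\begin{proof}
The class of a series $\psi$ modulo $z_k^N$ is given by the numbers $(\theta^e\psi)(x_k)$ with $e<N$. So we are prescribing finitely many linear functionals of $\Pi$, and it is enough to show that they are linearly independent. They are then independent on the polynomials of degree less than $d$, for all large $d$, and so we can also prescribe the leading term.

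A linear relation among them gives polynomials $q_{ib}$ and constants $c_a$ such that
\[
F=\sum_{i,b}q_{ib}(\theta)\,\psi_{ik}(a_b)+\sum_{a\in \Gamma}c_a\,\psi_{0k}(a)
\]
satisfies $(\Pi(\theta)F)(x_k)=0$ for every $\Pi$. Hence the analytic germ $F$ is zero.

We have $q_{ib}(\theta)\psi_{ik}(a_b)=r_{ib}\,\psi_{ik}(a_b)$, where $r_{ib}$ is a polynomial in $1/(x-x_i)$. It has the same degree as $q_{ib}$, since $a_b\notin\mathbb Z$ and $x_i\ne x_0$. Continue $F$ along a loop that winds once around $x_i$ and around no other $x_j$ with $j\neq k$. The term with index $(i,b)$ is multiplied by $\exp(2\pi\sqrt{-1}\,a_b)$. These factors are distinct and different from $1$, and all the remaining terms are unchanged. Thus each $r_{ib}\psi_{ik}(a_b)$ is zero, and so $q_{ib}=0$. Finally the $c_a$ vanish, because the functions $e^{au}$ are independent.
\end{proof}

We can now solve the model problem.

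\begin{proposition}\label{model}
Let $w$ be a positive multiple of $P$, let $m\ge1$, and let $\Omega'$ be a non-empty Zariski open set of $mP\times w$ matrices. Then there are an integer $n=h+w/P$ and $h+m$ packets with the following properties.
\begin{itemize}
\item[(i)] The first $h$ packets, together with $1,x,\dots,x^{w-1}$, form a basis of $W_n$.
\item[(ii)] If the $mP$ members of the last $m$ packets are written in this basis, the coefficients of $1,x,\dots,x^{w-1}$ form a matrix in $\Omega'$.
\end{itemize}
\end{proposition}

\begin{proof}
Set
\[
\nu=m+w,\qquad h'=p\nu-w,\qquad N=h'+\nu=P\nu-w .
\]
Note that $P$ divides $N$. Fix non-integers $a_1,\dots,a_{h'+m}$ that are distinct modulo $\mathbb Z$, and consider the packets with members $\varphi_{b,i}=\sum_{k\ne i}\psi_{ik}(a_b)$. Fix $M\in\Omega'$ and label its rows $M_{b,i}\in\C^w$, for $h'<b\le h'+m$ and $0\le i\le p$. Let $\varepsilon_0,\dots,\varepsilon_{w-1}$ be the standard basis of $\C^w$. We will find $n$ and a linear map $\lambda:W_n\to\C^w$ with reachable kernel such that
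\begin{equation}\label{lambda}
\lambda(x^e)=\varepsilon_e\quad(e<w),\qquad\lambda(\varphi_{b,i})=M_{b,i}\quad(b>h').
\end{equation}
This is enough. The conditions (i) and (ii) are open, so for the first $h$ packets we can take a basis of a subspace close to $\ker\lambda$.

Let $G_k=\C[[z_k]]/(z_k^N)$. The map $\lambda$ will be a composition
\[
W_n\xrightarrow{\ \rho\ }\bigoplus_{k=1}^pG_k\xrightarrow{\ \pi=\bigoplus\pi_k\ }\bigoplus_{k=1}^p\C^\nu\xrightarrow{\ \sigma\ }\C^w ,
\]
which we construct from right to left. Let $\sigma$ be any linear map that is surjective on each summand. Its kernel has dimension $h'$.

The $N$ series $\psi_{0k}(a_b)$ and $1,x,\dots,x^{w-1}$ form a basis of $G_k$, since the powers of $x$ span the same space as $\psi_{0k}(0),\dots,\psi_{0k}(w-1)$. These series are the $k$-th components of the $\varphi_{b,0}$ and of the $x^e$. So we can choose the maps $\pi_k:G_k\to\C^\nu$ to give $\pi$ any values on these $N$ elements. We require that
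\begin{itemize}
\item the $\pi(\varphi_{b,0})$ with $b\le h'$ form a basis of $\ker\sigma$;
\item $\sigma\pi(x^e)=\varepsilon_e$ for $e<w$;
\item $\sigma\pi(\varphi_{b,0})=M_{b,0}$ for $b>h'$.
\end{itemize}
By the first two conditions $\pi$ is surjective. Hence $\ker\pi_k$ has dimension $N-\nu=h'$, and $\sigma\pi$ maps each $G_k$ onto $\C^w$.

Now choose $\Pi_1,\dots,\Pi_p$ by Lemma \ref{freedom}, of a common degree $d\ge N$, with $\Gamma=\{a_1,\dots,a_{h'+m}\}\cup\{0,\dots,w-1\}$. Then $\Pi_k(\theta)$ fixes the $\psi_{0k}(a_b)$ and the $x^e$. For $i\ne0,k$ we prescribe the elements $\Pi_k(\theta)\psi_{ik}(a_b)\in G_k$ as follows. They are zero if $k\ne\kappa(i)$. If $k=\kappa(i)$, those with $b\le h'$ form a basis of $\ker\pi_k$, and those with $b>h'$ are mapped to $M_{b,i}$ by $\sigma\pi$.

Let $n$ and $\rho$ be as in Lemma \ref{reachable kernel}. Then $\lambda=\sigma\pi\rho$ satisfies (\ref{lambda}). Consider the $\varphi_{b,i}$ with $b\le h'$. Those with $i\ge1$ are mapped by $\rho$ to a basis of $\ker\pi$. Those with $i=0$ are mapped by $\pi\rho$ to a basis of $\ker\sigma$. So these $h'$ packets form a basis of $\ker\lambda$ modulo $\ker\rho$. Since $\ker\rho$ is reachable, so is $\ker\lambda$.
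\end{proof}

We identify an $m$-tuple of linear maps $\C[x]_{<r}\to\C^X$ with an $mP\times r$ matrix, using the basis $1,x,\dots,x^{r-1}$.

\begin{theorem}\label{density}
Let $\Omega$ be a non-empty Zariski open set of $mP\times r$ matrices that is stable under multiplying rows by non-zero scalars. Then there are an $X$-regular set $I$ and $\gamma_1,\dots,\gamma_m\in\N$ such that
\[
(D^{\gamma_1}\iota_I,\dots,D^{\gamma_m}\iota_I)\in\Omega .
\]
\end{theorem}

\begin{proof}
We may assume that $m,r\geq 1$. Choose a multiple $w\ge r$ of $P$, and for $e<r$ set $c_e=e!/\prod_{s=1}^e(s-w)$. Let $\Omega'$ be the set of matrices with columns $M_0,\dots,M_{w-1}$ such that
\[
(c_0M_{w-1},\ c_1M_{w-2},\ \dots,\ c_{r-1}M_{w-r})\in\Omega .
\]
Apply Proposition \ref{model}, and fix $n$ and $h$. Then (i) and (ii) hold on a non-empty Zariski open set of the parameters $(a,t)$ of the $h+m$ packets.

We first make these parameters discrete. Consider the points
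\[
\big(a,\ ((x_k-x_i)^a)_{i<k}\big),\qquad a=-2,-4,-6,\dots
\]
A polynomial vanishing at all of them gives an identity $\sum_\mu F_\mu(a)\mu^a=0$, where the $F_\mu$ are polynomials and the $\mu$ are distinct monomials in the differences $x_k-x_i$. By algebraic independence the numbers $|\mu|$ are distinct, so all the $F_\mu$ vanish. Hence these points are Zariski dense. For even $a$ the numbers $t_{ik}=(x_k-x_i)^a$ are symmetric, as required in (\ref{packet}). So we may assume that each of our packets has the following form, for some negative even integer $a$: the member $\varphi_i$ is the expansion of $(x-x_i)^a$ at every node other than $x_i$, and it is zero at $x_i$.

Let $\omega=\prod_k(x-x_k)$ and $\omega_i=\omega/(x-x_i)$. Consider the perfect pairing
\[
\C[x]_{<nP}\times W_n\to\C,\qquad\langle g,\varphi\rangle=\sum_k\Res_{x_k}\frac{g\,\varphi}{\omega^n}\,dx .
\]
The number $\langle g,x^e\rangle$ is the coefficient of $x^{-e-1}$ in the expansion of $g/\omega^n$ at infinity. In particular the annihilator of $1,x,\dots,x^{w-1}$ is $\C[x]_{<hP}$. For $\tau\in\C$ and $j\in\N$ define
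\[
\Lambda^\tau_{i,j}(g):=\text{the coefficient of $(x-x_i)^j$ in }\Big(\frac{\omega_i(x)}{\omega_i(x_i)}\Big)^{\tau}g(x).
\]
This is a polynomial in $\tau$. For a packet with exponent $a\le-2$ and for $\deg g<nP$, the form $g\,(x-x_i)^a\omega^{-n}dx$ has no residue at infinity. So the residue theorem gives
\begin{equation}\label{residue}
\langle g,\varphi_i\rangle=-\Res_{x_i}\frac{g\,(x-x_i)^a}{\omega^n}\,dx=-\omega_i(x_i)^{-n}\,\Lambda^{-n}_{i,j}(g),
\end{equation}
where $j=n-1-a$. Let $j_1,\dots,j_h$ be the values of $j$ for the first $h$ packets, and let $j'_1,\dots,j'_m$ be those for the last $m$.

We now let $\tau$ vary, and consider two conditions on it.
\begin{itemize}
\item[(a)] The $hP$ functionals $\Lambda^\tau_{i,j_b}$ are linearly independent on $\C[x]_{<hP}$.
\end{itemize}
If (a) holds, then for each $e<r$ there is a unique polynomial $g^\tau_e$ that is killed by these functionals and satisfies
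\begin{equation}\label{normalization}
(\omega/x^P)^\tau\,g^\tau_e=x^{hP+e}+O(x^{hP-1})\qquad\text{as }x\to\infty .
\end{equation}
Indeed, (\ref{normalization}) determines the coefficients in degrees at least $hP$, as polynomials in $\tau$, and then (a) determines the others. Set $c_e(\tau)=e!/\prod_{s=1}^e((\tau+h)P+s)$.
\begin{itemize}
\item[(b)] The $c_e(\tau)$ are finite, and the matrix with entries $c_e(\tau)\,\Lambda^\tau_{i,j'_l}(g^\tau_e)$, in row $(l,i)$ and column $e$, belongs to $\Omega$.
\end{itemize}
By Cramer's rule, the values of $\tau$ satisfying (a) and (b) form a Zariski open subset of $\C$.

We claim that this subset contains $-n$. Condition (a) follows from (i) and (\ref{residue}). For $\tau=-n$, equation (\ref{normalization}) reads
\[
g^{-n}_e/\omega^n=x^{e-w}+O(x^{-w-1}).
\]
So $\langle g^{-n}_e,\cdot\,\rangle$ vanishes on the first $h$ packets, is $1$ on $x^{w-1-e}$, and vanishes on the other powers $x^{e'}$ with $e'<w$. In other words, it is the coefficient of $x^{w-1-e}$ in the basis (i). Since $c_e(-n)=c_e$, condition (b) follows from (ii), (\ref{residue}) and the stability of $\Omega$.

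A non-empty Zariski open subset of $\C$ has finite complement, so (a) and (b) hold for some $\tau\in\N$. Set
\[
I=\{0,\dots,\tau-1\}\cup\{\tau+j_1,\dots,\tau+j_h\},\qquad\gamma_l=\tau+j'_l .
\]
The $j_b$ are distinct by (a), so $I$ has $K=\tau+h$ elements. The polynomials killed by $D^0,\dots,D^{\tau-1}$ are the products $\omega^\tau g$, and
\[
(\omega^\tau g)^{(\tau+j)}(x_i)=(\tau+j)!\ \omega_i(x_i)^\tau\,\Lambda^\tau_{i,j}(g).
\]
Thus (a) says that $I$ is $X$-regular. By (\ref{normalization}) we have $\omega^\tau g^\tau_e\in x^{KP+e}+\C[x]_{<KP}$, and therefore
\[
\iota_I(x^e)=\frac{c_e(\tau)}{(KP)!}\ \omega^\tau g^\tau_e .
\]
So the matrix of $(D^{\gamma_l}\iota_I)_l$ is obtained from the one in (b) by rescaling its rows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The shape of admissible sets}\label{sec:shape}

In this section we fix a grid $Z$ whose coordinates are algebraically independent over $\mathbb Q$. Theorem \ref{density} lets us replace arbitrary products of linear maps by derivatives, at the price of adding a hook.

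\begin{lemma}\label{transfer}
Let $T$ be a lower set and let $B\subset\N^2$ be finite. Let $u_l:\C[x]\to\C^X$ and $v_l:\C[y]\to\C^Y$, for $1\le l\le m$, be linear maps such that
\begin{equation}\label{onto}
(D^B,\ u_1\otimes v_1,\ \dots,\ u_m\otimes v_m):\cP_T\to(\C^Z)^{|B|+m}
\end{equation}
is surjective. Assume that $q\ge2$, and that either $p\ge2$ or the $u_l$ have the form $D^{\gamma_l}\iota_I$ for a single $X$-regular set $I$. Let $a,b\in\N$.

Then there are a hook $H=H(K,L;a,b)$ and a set $A\supseteq B[K,L]$ with $|H|+|B|+m$ elements such that $(Z,A,S)$ is solvable for every lower set $S\supseteq H^{p,q}\cup T[K,L]$.
\end{lemma}

\begin{proof}
Choose $r$ with $T\subseteq[0,r)^2$. For fixed $v_l$, the surjectivity of (\ref{onto}) is a Zariski open condition on the restrictions of the $u_l$ to $\C[x]_{<r}$, and it is stable under rescaling rows. So by Theorem \ref{density} we may assume in both cases that $u_l=D^{\gamma_l}\iota_I$. Fixing these maps and applying the theorem to $Y$, we may also assume that $v_l=D^{\delta_l}\iota_J$.

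Let $K=|I|$ and $L=|J|$, and let $A_H$ be given by Lemma \ref{hook lemma}. Let $A$ be the list formed by $A_H$, $B[K,L]$ and the pairs $(\gamma_l,\delta_l)$. The space $\cP_S$ contains both $\cP_{H^{p,q}}$ and $(\iota_I\otimes\iota_J)(\cP_T)$. The map $D^{A_H}$ is surjective on the first of these and vanishes on the second. The other derivatives in $A$, composed with $\iota_I\otimes\iota_J$, give exactly (\ref{onto}). Hence $D^A$ is surjective on $\cP_S$. In particular the list has no repetitions.
\end{proof}

The maps in Lemma \ref{transfer} are still products. The next step removes this restriction, by spending one block of a second hook on each coefficient that we want to isolate.

\begin{proposition}\label{completion}
Let $p,q\ge2$. Let $(Z,B,T)$ be solvable, and let $m,a,b\in\N$ with $(|B|+m)PQ\le|T|$. Then the conclusion of Lemma \ref{transfer} holds.
\end{proposition}

\begin{proof}
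Set $d=mPQ$. The kernel of $D^B$ on $\cP_T$ has dimension at least $d$. So there are monomials $x^{e_c}y^{e'_c}$, for $0\le c<d$, whose coefficients are independent functionals on this kernel. We write $G_c$ for these coefficients of $G\in\cP_T$. Fix also a bijection
\[
\{0,\dots,d-1\}\to\{1,\dots,m\}\times X\times Y,\qquad c\mapsto(l_c,i_c,j_c).
\]
Let $\pi_s:\C[x]\to\C^X$ list the coefficients of $x^{sP},\dots,x^{sP+p}$. Let $\xi_c(f)\in\C^X$ be the coefficient of $x^{e_c}$ in $f^{(dP)}$ times the standard basis vector $\varepsilon_{i_c}$. Define $\pi'_t$ and $\xi'_c$ in the same way for $Y$, using $Q$, $e'_c$ and $j_c$. Let $H'=H(d,d;a,b)$, and consider the following $|H'|+m$ products:
\begin{enumerate}
\item $\pi_s\otimes\pi'_t$, for $(s,t)\in H'$ with $s\ne t$;
\item $(\pi_c+\xi_c)\otimes(\pi'_c+\xi'_c)$, for $0\le c<d$;
\item $\big(\sum_{l_c=l}\pi_c\big)\otimes\big(\sum_{l_c=l}\pi'_c\big)$, for $1\le l\le m$.
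\end{enumerate}

We claim that these maps and $D^{B[d,d]}$ are jointly surjective on the polynomials $F$ with exponents in $(H')^{p,q}\cup T[d,d]$. Such a polynomial is freely determined by the vectors $F_{st}=(\pi_s\otimes\pi'_t)F$, for $(s,t)\in H'$, and by
\[
G=\partial_x^{dP}\partial_y^{dQ}F\in\cP_T .
\]
The maps (1) give the $F_{st}$ with $s\ne t$. Modulo these, the maps (2) and (3) give
\[
F_{cc}+G_c\,\varepsilon_{i_c}\otimes\varepsilon_{j_c}\qquad\text{and}\qquad\sum_{l_c=l}F_{cc}.
\]
By subtraction we obtain $\sum_{l_c=l}G_c\,\varepsilon_{i_c}\otimes\varepsilon_{j_c}$, hence every $G_c$, and then every $F_{cc}$. Finally $D^{B[d,d]}F=D^BG$. So the span of our $(|H'|+m+|B|)PQ$ scalar functionals contains the entries of the $F_{st}$, the $G_c$ and the entries of $D^BG$. These are independent and equally numerous, which proves the claim.

Let $T'$ be the smallest lower set containing $(H')^{p,q}\cup T[d,d]$. Apply Lemma \ref{transfer} to $T'$, $B[d,d]$ and these products, with $a+d$ and $b+d$ in place of $a$ and $b$. The hook $H(K+d,L+d;a,b)$ is the disjoint union of $H(K,L;a+d,b+d)$ and $(K,L)+H'$. So the conclusion holds with $K+d$ and $L+d$ in place of $K$ and $L$.
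\end{proof}

For $pq\le1$ the admissible sets are exactly the blow-ups, by Proposition \ref{true cases} and Lemma \ref{enlarge}. Our main result covers all the other grids.

\begin{theorem}\label{main}
Let $pq\ge2$ and let $T$ be a non-empty lower set. The following are equivalent.
\begin{itemize}
\item[(i)] Some admissible set has the corner $T$.
\item[(ii)] For all large $K$ and $L$, every lower set having the corner $T$ at $(K,L)$ is admissible.
\item[(iii)] The number $(p+1)(q+1)$ divides $|T|$; if $p=1$ the rows of $T$ have even length; and if $q=1$ the columns of $T$ have even length.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Suppose that $S=R^{p,q}\cup T[K,L]$ is admissible. Then $PQ$ divides $|S|=PQ|R|+|T|$. Moreover, a row of $T$ of length $\ell>0$ gives a row of $S$ of length $KP+\ell$, and similarly for columns. So (iii) follows from Lemma \ref{parity}.

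Now assume (iii). By Lemma \ref{enlarge} it is enough to find one admissible set of the form $S(K,L;T)$. Let $m=|T|/PQ$ and let $a,b$ be as in Notation \ref{hooks}. If $p,q\ge2$, Proposition \ref{completion} with $B=\emptyset$ gives a solvable scheme on $S(K,L;T)$ with $|H|+m$ derivatives. It is regular, since $|S(K,L;T)|=PQ(|H|+m)$.

By symmetry, the only remaining case is $p=1$ and $q\ge2$. Let the rows of $T$ have lengths $2r_0\ge2r_1\ge\cdots$, so that $\sum r_j=mQ$. We may replace $T$ by $S(0,1;T)$, because $S(K,L;S(0,1;T))=S(K,L+1;T)$. This adds $Q$ rows of length $2r_0$, so we may assume that $r_0\le m$.

List the row indices in order, repeating each index $j$ exactly $r_j$ times, and deal the entries of this list cyclically to $l=1,\dots,m$. Since $r_j\le m$, each $l$ receives $Q$ distinct indices, and each $j$ goes to $r_j$ distinct values of $l$. Let $v_l:\C[y]\to\C^Y$ list the coefficients of the $y^j$ for which $j$ was dealt to $l$. Let
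\[
I=\{0,\dots,m-1\},\qquad\gamma_l=m+l-1,\qquad u_l=D^{\gamma_l}\iota_I .
\]
Suppose that $F=\sum F_j(x)y^j\in\cP_T$ is killed by all the $u_l\otimes v_l$. Then $\iota_I(F_j)$ has degree less than $2(m+r_j)$, and it is killed by $D^\alpha$ for all $\alpha\in I$ and for $r_j$ of the orders $\gamma_l$. These $m+r_j$ orders satisfy the hypothesis of Theorem \ref{Polya}, since $\gamma_l<2m$. Hence $F=0$. So $(u_l\otimes v_l)_l$ is bijective on $\cP_T$, and we conclude by Lemma \ref{transfer} with $B=\emptyset$ and the same count as before.
\end{proof}

\begin{corollary}\label{settled}
Each of Conjectures \ref{conj blow-up} and \ref{conj Polya} holds for $(p,q)$ if and only if $pq\le1$. If $pq\ge2$, the difference $n_{p,q}(S)-|A|$ is unbounded on regular schemes.
\end{corollary}

\begin{proof}
For $pq\le1$ use Proposition \ref{true cases}. Otherwise we may assume that $q\ge2$. Let $T$ be a single row of length $kPQ$. By Theorem \ref{main} there is a regular scheme $(Z,A,S)$ in which $S$ has the corner $T$. Then $S$ is not a blow-up, and $n_{p,q}(S)-|A|=kQ-k=kq$.
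\end{proof}

\begin{remark}
Let $p,q\ge2$ and let $T_0$ be any lower set. By inserting a long enough row below $T_0$ we can make the number of points divisible by $PQ$. So $T_0$ is, up to translation, the intersection of an admissible set with a quadrant. In particular, no staircase pattern is excluded from the boundary of an admissible set.
\end{remark}

One might hope that the inequality of Conjecture \ref{conj Polya} survives when $S$ is assumed to be a blow-up. For $p,q\geq 2$ it fails even for tensor product spaces.

\begin{theorem}\label{rectangle}
Let $p,q\ge2$. There is a regular scheme $(Z,A,S)$, with $S$ the blow-up of a rectangle, such that $|A\cap S'|<n_{p,q}(S')$ for some lower set $S'\subset S$.
\end{theorem}

\begin{proof}
Note that $(2P-1)(2Q-1)\ge2PQ$. Apply Proposition \ref{completion} to the rectangle $T=[0,2P-1)\times[0,2Q-1)$, with $B=\emptyset$, $m=2$ and $a=b=1$. Put $s=K+1$ and $t=L+1$. We obtain a set $B_0$ of $st+1$ derivatives that is solvable on the rectangle
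\[
T_0=[0,(s+1)P-1)\times[0,(t+1)Q-1).
\]
Let $T_1=[0,(s+1)P)\times[0,(t+1)Q)$ and $B_1=(1,1)+B_0$. The scheme $(Z,B_1,T_1)$ is solvable, since $\partial_x\partial_y$ maps $\cP_{T_1}$ onto $\cP_{T_0}$. Apply Proposition \ref{completion} to it, with $a=s+1$, $b=t+1$ and $m=ab-|B_1|$. We get a solvable scheme $(Z,A,S)$ with
\[
S=[0,(K'+a)P)\times[0,(L'+b)Q),\qquad A\supseteq B_1[K',L'],
\]
and $|A|=(K'+a)(L'+b)=n_{p,q}(S)$. In particular it is regular.

Let $S'$ be obtained from $S$ by removing all points $\ge(K'P+1,L'Q+1)$. Then $n_{p,q}(S')=n_{p,q}(S)-st$, while at least $st+1$ points of $A$ lie outside $S'$.
\end{proof}

Theorem \ref{main} determines the corners of admissible sets, but it does not list the admissible sets themselves, and our proof gives no estimate for $K$ and $L$. Some distance from the axes is needed, since the first $Q$ rows of an admissible set have equal length (\cite{CC} Theorem 3.5).

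\begin{question}
For fixed $p,q\ge2$, how fast must $K$ and $L$ grow with $|T|$ in Theorem \ref{main}?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
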